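\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\ff}{\mathcal F}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{A short proof of the Aharoni--Howard conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof that any $s$ families in $\{1,\ldots,n\}^k$, each of size greater than $(s-1)n^{k-1}$, have a rainbow matching. This was conjectured by Aharoni and Howard and proved by Kiselev and Kupavskii for $s\ge 470$. The present argument works for all $s$.
\end{abstract}

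\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$, and call two tuples in $[n]^k$ \emph{disjoint} if they differ in every coordinate. A \emph{rainbow matching} for families $\ff_1,\ldots,\ff_s\subset[n]^k$ is a choice of pairwise disjoint tuples $F_1\in\ff_1,\ldots,F_s\in\ff_s$. Aharoni and Howard \cite{AH} proposed the following sufficient condition for its existence.

\begin{conj}\label{conj1}
For all positive integers $n,s,k$, any families $\ff_1,\ldots,\ff_s\subset[n]^k$ with $\min_i|\ff_i|>(s-1)n^{k-1}$ have a rainbow matching.
\end{conj}

The bound cannot be lowered, since $s$ copies of $[s-1]\times[n]^{k-1}$ have no rainbow matching. The conjecture is the $k$-partite counterpart of the rainbow version \cite{AH,HLS} of the Erd\H os Matching Conjecture. Aharoni and Howard verified it for $k\le3$ and for $n$ large in terms of $k$ and $s$, and Lu and Yu \cite{LY} for $n>3(s-1)(k-1)$. Kiselev and Kupavskii \cite{KK} proved it for all $n$ and $k$ when $s\ge470$. The later papers \cite{KP,S} study unequal bounds on the sizes $|\ff_i|$ and give algebraic proofs for $k=2$. We know of no earlier proof that covers all $s$.

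Our result contains the main theorem of \cite{KK} and removes its restriction on $s$.

\begin{thm}\label{thm1}
Conjecture~\ref{conj1} holds for all $n$, $s$ and $k$.
\end{thm}

The proof in \cite{KK}, which develops an idea of Frankl and Kupavskii \cite{FK}, looks for the rainbow matching inside a random perfect matching of $[n]^k$. It combines an eigenvalue estimate, martingale concentration, a conditional large deviation bound and Hall's theorem, together with some numerical computations.

We instead build all $s$ tuples simultaneously, one coordinate at a time. Each partial tuple gets a weight, determined by the proportion of its extensions that lie in the corresponding family. The total weight starts below $1$, and one averaging step shows that the next coordinates can be chosen distinct without increasing it. A complete tuple outside its family has weight $1$, so the process ends in a rainbow matching. The only outside result that we use is Birkhoff's theorem on doubly stochastic matrices.

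Keeping a potential below $1$ while making choices in turn is the method of Erd\H os and Selfridge \cite{ES} and of Raghavan's pessimistic estimators \cite{R}. Treating the parts one after another also appears in the greedy proof of the case $k=2$ in \cite{AH}, and rounding a fractional assignment by Birkhoff's theorem is standard. What appears to be new is the weight \eqref{eqw} and the fractional assignment \eqref{eqp} that goes with it.

Section~\ref{sec2} treats a single coordinate, and Section~\ref{sec3} deduces Theorem~\ref{thm1}. Section~\ref{sec4}, which is not needed for the proof, contains some consequences of the argument.

\section{Choosing one coordinate}\label{sec2}

Birkhoff's theorem \cite{B} states that a nonnegative square matrix whose row and column sums all equal $1$ is a convex combination of permutation matrices. We use it in the following well-known form.

\begin{prop}\label{propB}
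Let $s\le n$, and let $(p_{ix})$ be a nonnegative $s\times n$ matrix with all row sums equal to $1$ and all column sums at most $1$. Then there is a random injection $\pi\colon[s]\to[n]$ such that $\Prb[\pi(i)=x]=p_{ix}$ for all $i$ and $x$.
\end{prop}

\begin{proof}
Let $q_x$ be the sum of column $x$, so that $\sum_x(1-q_x)=n-s$. If $n=s$, then the matrix is doubly stochastic. Otherwise it becomes so after we append $n-s$ rows with entries $(1-q_x)/(n-s)$. Birkhoff's theorem gives a random permutation of $[n]$ with these marginals, and we restrict it to $[s]$.
\end{proof}

Fix positive integers $n\ge s$ and put
\begin{equation}\label{eqw}
c:=n-s,\qquad w(t):=\frac{1-t}{1+ct}\quad\text{for } 0\le t\le1.
\end{equation}
The function $w$ decreases strictly from $w(0)=1$ to $w(1)=0$.

\begin{prop}\label{propstep}
Let $g_1,\ldots,g_s\colon[n]\to[0,1]$ have averages $\alpha_i:=\frac1n\sum_x g_i(x)$. If $\sum_i w(\alpha_i)<1$, then there are distinct $x_1,\ldots,x_s\in[n]$ with $\sum_i w(g_i(x_i))<1$.
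\end{prop}

\begin{proof}
Consider the nonnegative $s\times n$ matrix with entries
\begin{equation}\label{eqp}
p_{ix}:=\frac{1+c\,g_i(x)}{n(1+c\alpha_i)}.
\end{equation}
Each of its rows sums to $1$. Since $g_i(x)\le1$ and $\frac{1+c}{1+ct}=1+c\,w(t)$, the sum of column $x$ is
$$
\sum_{i=1}^s p_{ix}\le\frac1n\sum_{i=1}^s\frac{1+c}{1+c\alpha_i}
=\frac1n\Big(s+c\sum_{i=1}^s w(\alpha_i)\Big)\le\frac{s+c}{n}=1.
$$
Let $\pi$ be the random injection from Proposition~\ref{propB}. For every $i$, the numerator of $p_{ix}$ cancels the denominator of $w(g_i(x))$, and so
$$
\E\big[w(g_i(\pi(i)))\big]=\sum_{x=1}^n p_{ix}\,w(g_i(x))
=\sum_{x=1}^n\frac{1-g_i(x)}{n(1+c\alpha_i)}=w(\alpha_i).
$$
Thus $\sum_i w(g_i(\pi(i)))$ has expectation less than $1$. Take an outcome of $\pi$ for which this sum is less than $1$, and put $x_i:=\pi(i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Put $\alpha_i:=|\ff_i|/n^k$. By assumption, $\frac{s-1}{n}<\alpha_i\le1$. In particular, $n\ge s$, and we may define $w$ by \eqref{eqw}. We have
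$$
w(\alpha_i)<w\Big(\frac{s-1}{n}\Big)=\frac{n-s+1}{n+(n-s)(s-1)}=\frac1s,
$$
and therefore
\begin{equation}\label{eqcond}
\sum_{i=1}^s w(\alpha_i)<1.
\end{equation}

For $0\le j\le k$ and $P\in[n]^j$, let $d_i(P)$ be the proportion of the $n^{k-j}$ tuples in $[n]^k$ beginning with $P$ that belong to $\ff_i$. We show by induction on $j$ that there are $P_1,\ldots,P_s\in[n]^j$ that have distinct entries in each of the $j$ coordinates and satisfy
\begin{equation}\label{eqinv}
\sum_{i=1}^s w(d_i(P_i))<1.
\end{equation}
For $j=0$, each $P_i$ is the empty tuple and \eqref{eqinv} is \eqref{eqcond}. Suppose that we have such tuples for some $j<k$, and write $P_ix$ for $P_i$ followed by $x\in[n]$. The function $g_i(x):=d_i(P_ix)$ has average $d_i(P_i)$. Hence Proposition~\ref{propstep} gives distinct $x_1,\ldots,x_s$ such that $P_1x_1,\ldots,P_sx_s$ again satisfy \eqref{eqinv}. This completes the induction.

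For $j=k$, the tuples $P_1,\ldots,P_s\in[n]^k$ are pairwise disjoint. If some $P_i$ were not in $\ff_i$, then its term in \eqref{eqinv} would be $w(0)=1$, which is impossible since all terms are nonnegative. Thus $P_1,\ldots,P_s$ form a rainbow matching. \qed

\section{Discussion}\label{sec4}

The sizes of the families entered the proof only through \eqref{eqcond}, so we have in fact shown the following.

\begin{thm}\label{thm2}
Let $n\ge s$, and let $\ff_1,\ldots,\ff_s\subset[n]^k$ have densities $\alpha_i=|\ff_i|/n^k$. The families have a rainbow matching whenever
$$
\sum_{i=1}^s\frac{1-\alpha_i}{1+(n-s)\alpha_i}<1.
$$
\end{thm}

Two special cases are familiar. For $n=s$, this is the union bound applied to a random ordered perfect matching. For $s=2$, the condition rearranges to $(n-1)^2\alpha_1\alpha_2>(1-\alpha_1)(1-\alpha_2)$, which is what the two-set version of Hoffman's eigenvalue bound (see \cite{EFP}) gives for the disjointness graph on $[n]^k$. These cases suggest a fractional linear weight, and $w$ is the only one that takes the values $1$, $1/s$ and $0$ at the points $0$, $(s-1)/n$ and $1$ when $s\ge2$.

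Following \cite{KK}, call a sequence $f_1,\ldots,f_s$ \emph{satisfying} if the conditions $|\ff_i|>f_i$ for all $i$ force a rainbow matching. Theorem~\ref{thm2} gives a criterion that is valid for all $n$ and $k$.

\begin{cor}\label{cor1}
If $z_1,\ldots,z_s\ge0$ and $\sum_i\frac1{z_i+1}\le1$, then the sequence $f_i:=z_in^{k-1}$ is satisfying.
\end{cor}

\begin{proof}
Suppose that $|\ff_i|>f_i$ for all $i$, and put $u_i:=1/(n\alpha_i+1)$. Then $\sum_iu_i<1$ and $u_i\ge1/(n+1)$, so $n\ge s$. We have $w(\alpha_i)=\varphi(u_i)$, where
$$
\varphi(u):=\frac{(n+1)u-1}{su+c}=\frac{n+1}{s}-\frac{s+(n+1)c}{s(su+c)}.
$$
This function is concave and strictly increasing for $u>0$. By Jensen's inequality, $\sum_iw(\alpha_i)<s\,\varphi(1/s)=1$, and Theorem~\ref{thm2} applies.
\end{proof}

The choice $z_i=s-1$ recovers Theorem~\ref{thm1}. The corollary does not settle the conjecture from \cite{KK} that $f_i=i\cdot n^{k-1}$ is satisfying, since $\sum_{i=1}^s\frac1{i+1}>1$ for $s\ge3$. Kupavskii and Popova \cite{KP} proved that conjecture for $n$ large in terms of $s$ and $k$; see also \cite{S}.

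Lastly, the argument applies directly to families in $[n_1]\times\cdots\times[n_k]$, a setting that is reduced to equal parts by shifting in \cite{KK}. Define $c$ and $w$ using $n:=\min_jn_j$. For a coordinate that ranges over $[m]$ with $m\ge n$, take averages over $[m]$ and replace the factor $n$ in the denominator of \eqref{eqp} by $m$. The column sums are then at most $n/m\le1$, and the rest of the proof is unchanged. Hence Theorem~\ref{thm2} holds in this setting too. In particular, any $s$ families of density greater than $(s-1)/\min_jn_j$ have a rainbow matching.

\end{document}
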